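# Exact Dynamical Localization in a Smoothly and Quasi-periodically Modulated Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tunneling of all ranges in an optical lattice driven by a quasi-periodic *ac* force. We prove that a real-analytic force with three incommensurate frequencies can cancel every tunneling element at once, whatever the shape of the band. A periodic force does this only if it is discontinuous. We show that three is the smallest number of frequencies for a smooth force, find the sharp smoothness threshold for two, and prove that no finite sum of sinusoids suffices. The construction also controls each tunneling element separately.

## 1. Introduction

Shaking an optical lattice changes the rate at which atoms tunnel between its wells. A sinusoidal force multiplies the nearest-neighbor element by a Bessel function, and wave packets stop spreading at its zeros [1]. This dynamical localization has been observed with Bose-Einstein condensates [2,3]. A real band also contains tunneling to distant sites, and a sinusoid does not cancel those elements together with the first.

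Localization is called *exact* when it holds for every band shape. A square wave achieves it [3,4]. Dignam and de Sterke showed that a periodic *ac* force achieves it only if it jumps at every change of sign [5]. Later work treated approximate localization by continuous forces [6], other waveforms in curved waveguides [7], and rectangular lattices [8].

Quasi-periodic driving offers more freedom [9]. Yuce computed the nearest-neighbor effective tunneling for two incommensurate tones and found localization at the zeros of a product of Bessel functions [10]. That work notes that the localization is inexact, because second-neighbor tunneling survives. To our knowledge, no continuous *ac* force has been shown to give exact localization.

In this paper, we construct such forces and determine how smooth they can be for each number of frequencies. With three frequencies the force can be real-analytic. With two it can be Hölder continuous, but not smooth. Finitely many tones are never enough. The proofs are given in the Appendix.

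## 2. Multichromatic Field

We use a single band and set $\hbar$ and the lattice constant to one:

$$H=-\sum_{n\neq0}J_nS^n+F(t)\,\hat l,\qquad S|l\rangle=|l+1\rangle,\qquad \hat l|l\rangle=l|l\rangle. \tag{1}$$

The elements $J_n=J_{-n}^*$ decay exponentially and are otherwise arbitrary. The force has no *dc* part:

$$F(t)=\frac{d}{dt}\,\eta(\omega t+\phi). \tag{2}$$

Here the *phase* $\eta$ is a real $C^1$ function on the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, and the $d$ components of $\omega$ are rationally independent. Smoothness always refers to the function on the torus.

Almost every $\omega$ satisfies, for each $\tau>d-1$ and some $\Gamma>0$,

$$|k\cdot\omega|\ge\Gamma|k|^{-\tau}\qquad(0\ne k\in\mathbb Z^d). \tag{3}$$

For such $\omega$, every smooth quasi-periodic force of zero mean has the form (2).

A particle starting on one site has mean square displacement

$$D(t)=\sum_{n\ne0}n^2|J_n|^2|I_n(t)|^2,\qquad I_n(t)=\int_0^te^{in\eta(\omega s+\phi)}ds. \tag{4}$$

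By Weyl's theorem $I_n(t)/t\to c_n$, where

$$c_n=\langle e^{in\eta}\rangle,\qquad J_n^{\rm eff}=c_nJ_n, \tag{5}$$

and $\langle\cdot\rangle$ is the average over the torus. The two tones of [10] give $c_n=\mathcal J_0(n\kappa_1)\mathcal J_0(n\kappa_2/\gamma)$ in the notation of that paper.

The spreading is ballistic as soon as one $J_n^{\rm eff}$ is nonzero. We therefore call a phase **exact** if $c_n=0$ for all $n\neq0$. Equivalently, $\eta$ is uniformly distributed modulo $2\pi$. This condition gives true localization.

**Proposition.** *Let $\eta\in C^r$ be exact, with $r\ge1$, and let (3) hold with $\tau<r$. Suppose $\sum_n|n|^r|J_n|e^{b|n|}<\infty$ for some $b>0$. Then the propagator satisfies*

$$|\langle l|U(t)|l'\rangle|\le Ce^{-b|l-l'|}\qquad\text{for all }t,\,l,\,l',\,\phi .$$

*Moreover, every state returns to itself along any sequence of times with $\omega t\to0$ modulo $2\pi$.*

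### 2.1 Dynamical Localization

Our main result is the following.

**Theorem 1.** *Let $\sigma$ be a strictly positive real-analytic probability density on the circle, and let $\varepsilon>0$. There is a real-analytic phase $\eta$ on $\mathbb T^3$, with $\max\eta-\min\eta<2\pi+\varepsilon$, such that*

$$c_n=\int_0^{2\pi}e^{inx}\sigma(x)\,dx\qquad\text{for all }n. \tag{6}$$

*In particular, $\sigma=1/2\pi$ gives an exact real-analytic phase.*

The waveform $\eta$ does not depend on the band, the frequencies or the initial phases. For almost every frequency triple, it localizes every band exponentially and for all time. Its range is almost minimal, since an exact phase must sweep at least $2\pi$.

The mechanism is a cancellation of van Hove singularities [11]. The distribution of $\eta$ has the form of a density of states. For $d=1$ it diverges at turning points, and for $d=2$ it diverges at saddles. These divergences are positive, so folding modulo $2\pi$ cannot remove them. For $d=3$ the singularities are bounded square roots, with opposite signs at saddles and extrema. We place each extremum $2\pi$ away from a saddle value and make the two singularities cancel identically.

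For any $0<\kappa\le\pi/2$, the construction gives an exact phase with

$$\langle e^{iz\eta}\rangle=\mathcal J_0(\kappa z)\,\frac{\sin\pi z}{\pi z}. \tag{7}$$

Hence a relative error $\epsilon$ in the driving amplitude leaves $|c_n|\le|\epsilon|/(1+\epsilon)$ for every $n\ne0$. In higher-dimensional lattices one can drive each axis with its own independent triple. The averages then factorize, and the diagonal elements vanish too.

### 2.2 Selective Tunneling

Theorem 1 can also retain chosen elements. Take any complex $c_1,\dots,c_N$ with $\sum_{n=1}^N|c_n|<1/2$, and put $c_0=1$, $c_{-n}=c_n^*$. Then

$$\sigma(x)=\frac1{2\pi}\sum_{|n|\le N}c_ne^{-inx}$$

is positive. An analytic force therefore realizes these factors and cancels all tunneling beyond range $N$.

If the $J_n$ are nonzero, the band can thus be turned into any finite-range band, up to an overall scale. This includes a perfect cosine band, pure $N$-th neighbor tunneling, and independent Peierls phases for different ranges. The positivity hypothesis is nearly necessary, because for any force the $c_n$ are the Fourier coefficients of a probability measure.

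### 2.3 Two Frequencies and Finitely Many Tones

Three frequencies are needed for a smooth force. Below, $C^{1,\alpha}$ means that $\nabla\eta$ is Hölder continuous with exponent $\alpha$.

**Theorem 2.** *(i) If $d\le2$ and $\nabla\eta$ is Lipschitz, then $\sum_n|c_n|=\infty$.*

*(ii) For every $0<\alpha<1$ there is an exact phase in $C^{1,\alpha}(\mathbb T^2)$.*

The force in (ii) is continuous, and the Proposition applies to it for almost every $\omega$.

Analyticity cannot be improved to a finite Fourier series, however many frequencies are used.

**Theorem 3.** *If $F$ is a finite sum of sinusoids, with arbitrary amplitudes, phases and nonzero frequencies, then $c_n\ne0$ for infinitely many $n$.*

Under the hypotheses of Theorem 2(i) or Theorem 3, a particle therefore spreads ballistically in any band whose $J_n$ are all nonzero.

### 2.4 Discussion

The possibilities for exact localization are now as follows.

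| Force | Exact localization |
|---|---|
| One frequency | Requires jumps [5] |
| Two frequencies | Possible in $C^{1,\alpha}$ for all $\alpha<1$, impossible with Lipschitz $\nabla\eta$ |
| Three or more frequencies | Possible with an analytic phase |
| Finitely many sinusoids | Impossible |

Finite sums can still come exponentially close. Keeping the tones $k\cdot\omega$ with $|k|\le K$ of an exact analytic phase changes $\eta$ by at most $Ce^{-b'K}$, for some $b'>0$. It therefore leaves $|c_n|\le C|n|e^{-b'K}$.

It was suggested in [10] that infinitely many harmonics plus one incommensurate tone would suppress tunneling at all amplitudes. Such a force has $d=2$, so it is never exact if it is smooth. Also, $c_1\neq0$ whenever the range of $\eta$ is less than $\pi$.

Our results concern one particle in one band, as do the conditions of [5,10]. Revivals are arbitrarily accurate rather than periodic. The analytic waveform is not given in closed form, but a $C^\infty$ waveform with the same $c_n$ is obtained by quadratures in Appendix C.

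## 3. Appendix

### A. Propagator and proof of the Proposition

Write $\eta_t=\eta(\omega t+\phi)$. The gauge transformation $e^{-i\eta_t\hat l}$ turns (1) into $-\sum J_ne^{in\eta_t}S^n$. All these terms commute, so

$$U(t)=e^{-i\eta_t\hat l}\exp\Big(i\sum_nJ_nI_n(t)S^n\Big)e^{i\eta_0\hat l}. \tag{8}$$

Equation (4) follows from $[\hat l,S^n]=nS^n$.

Let $g_k$ be the Fourier coefficients of $e^{in\eta}$, whose $C^r$ norm is $O(|n|^r)$. On a shell $K\le|k|<2K$ we have $\sum|g_k|^2\le C|n|^{2r}K^{-2r}$.

We now use Rüssmann's argument [12]. By (3), the numbers $k\cdot\omega$ with $|k|<2K$ are separated by at least $\Gamma(4K)^{-\tau}$. Hence $\sum(k\cdot\omega)^{-2}\le CK^{2\tau}$ on the shell. The Cauchy-Schwarz inequality and a sum over $K=2^j$ show that

$$u_n(\theta)=\sum_{k\ne0}\frac{g_k\,e^{ik\cdot\theta}}{ik\cdot\omega}$$

converges absolutely, with $|u_n|\le C|n|^r$. Since $g_0=c_n=0$, we get $I_n(t)=u_n(\omega t+\phi)-u_n(\phi)$.

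Expanding the exponential in (8) gives

$$|\langle l|U(t)|l'\rangle|\le e^{-b|l-l'|}\exp\Big(\sum_n|J_nI_n(t)|e^{b|n|}\Big),$$

and the last sum is bounded uniformly in $t$ and $\phi$. The revivals follow from (8) and the continuity of $\eta$ and $u_n$. ∎

### B. Removing a weight

Let $w>0$ be a function on $\mathbb T^d$ with $\langle w\rangle=1$. Let $w^{(j)}$ be its average over $\theta_{j+1},\dots,\theta_d$, with $w^{(0)}=1$. We use the Knothe-Rosenblatt map [13]:

$$\Phi_j(\theta)=\frac{1}{w^{(j-1)}(\theta_1,\dots,\theta_{j-1})}\int_0^{\theta_j}w^{(j)}(\theta_1,\dots,\theta_{j-1},s)\,ds. \tag{9}$$

Each $\Phi_j$ increases by $2\pi$ when $\theta_j$ does, and is periodic in the earlier angles. So $\Phi$ is a diffeomorphism of the torus with Jacobian $w$. It is analytic, $C^\infty$ or $C^{1,\alpha}$ when $w$ is.

Consequently $f\circ\Phi^{-1}$ has the distribution that $f$ has under the weight $w$. It suffices to construct weights.

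### C. Proof of Theorem 1

Take $f=\cos\theta_1+\cos\theta_2+\cos\theta_3$. Its critical values are $\pm3$ (extrema) and $\pm1$ (three saddles each). For a weight $m$, the density of $f$ is

$$\rho[m](x)=(2\pi)^{-3}\int_{f=x}\frac{m\,dS}{|\nabla f|}.$$

Call a probability density $\rho$ on $[-3,3]$ *admissible* if it is positive and analytic between the critical values, and

$$\rho=C(x)\sqrt{3-|x|}\ \text{ near }\pm3,\qquad \rho=A(x)-B(x)\sqrt{(|x|-1)_+}\ \text{ near }\pm1. \tag{10}$$

Here $A,B,C$ are analytic and positive near these points, and $s_+=\max(s,0)$.

**Lemma.** *Every admissible $\rho$ equals $\rho[w]$ for some analytic $w>0$.*

*Step 1: singularities.* For analytic $m$, the density $\rho[m]$ has the form (10), with analytic coefficients $A[m],B[m],C[m]$ of unrestricted sign. To see this, use $y_j=\sqrt2\sin((\theta_j-\theta_j^*)/2)$ near a critical point $\theta^*$.

At the maximum $f=3-|y|^2$, and averaging over spheres gives the claim.

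At the saddle $(\pi,0,0)$ we have $f=1+y_1^2-y_2^2-y_3^2$. Let $\bar m(y_1,y_2^2+y_3^2)$ be the angular average of the weight, including the Jacobian and normalization. It is analytic in both arguments. The nearby piece $|y_1|\le\delta$ of the surface $f=1+s$ contributes

$$\pi\int_{-\delta}^{\delta}\bar m(y_1,y_1^2-s)\,dy_1-\pi\int_{-\sqrt{s_+}}^{\sqrt{s_+}}\bar m(y_1,y_1^2-s)\,dy_1 .$$

The first term is analytic in $s$. The second is $\sqrt{s_+}$ times an analytic function whose value at $s=0$ is $2\pi\bar m(0,0)$. The other two saddles behave in the same way. The rest of the surface is regular and is cut transversally, so it contributes an analytic function.

Negative $x$ follows by shifting all angles by $\pi$. Thus $B[m](\pm1)$ is a positive constant times the sum of $m$ over the three saddles, and $\rho[1]$ is admissible.

*Step 2: local solutions.* Put $m_1=e^{-\lambda|\nabla f|^2}$ and $m_2=|\nabla f|^2$. At $x=\pm1$ we have

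$$B[m_1]=B[1]>0,\qquad B[m_2]=0,\qquad A[m_2]>0.$$

Also $A[m_1](\pm1)=\rho[m_1](\pm1)\to0$ as $\lambda\to\infty$, by dominated convergence. Consider the system

$$h_1A[m_1]+h_2A[m_2]=A,\qquad h_1B[m_1]+h_2B[m_2]=B.$$

At $\pm1$ its determinant is nonzero, and its solution is $h_1=B/B[1]$, $h_2=(A-h_1A[m_1])/A[m_2]$. Fix $\lambda$ so large that both are positive. Then $h_1,h_2$ are analytic and positive for $\big||x|-1\big|<\delta_0$, with some $\delta_0<1$. Define

$$w_1=h_1(f)m_1+h_2(f)m_2\quad\text{on }X_1=\{\big||f|-1\big|<\delta_0\},$$

$$w_2=(\rho/\rho[1])(f)\quad\text{on }X_2=\{|f|\neq1\}.$$

Both weights are analytic and positive. For $w_2$ this holds at the extrema because the square roots cancel. Each weight produces the density $\rho$ on its own range of levels.

*Step 3: a smooth solution.* Let $0\le\chi\le1$ be a smooth function of $f$, supported in $X_1$ and equal to one near $|f|=1$. Then

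$$w_0=\chi w_1+(1-\chi)w_2$$

is smooth and positive, and $\rho[w_0]=\rho$. This weight is given by quadratures.

*Step 4: analytic gluing.* For a one-form $\beta$, define $L\beta$ by $df\wedge d\beta=(L\beta)\,d^3\theta$. The operator $L$ commutes with multiplication by functions of $f$. By Stokes' theorem, $\rho[L\beta]=0$.

We claim that $w_1-w_2=L\beta$ on $X_1\cap X_2$, with $\beta$ analytic. This set consists of four slabs of regular levels. The flow of $\nabla f/|\nabla f|^2$ identifies each slab analytically with $I\times\Sigma$, where $I$ is an interval and $\Sigma$ is a closed level surface.

The surface $\Sigma$ is connected. Indeed, it is glued from eight reflected copies of the polygon $\{v\in[-1,1]^3:v_1+v_2+v_3=x\}$, and this polygon meets a face of the cube in each coordinate direction.

Write $(w_1-w_2)\,d^3\theta=g(x,y)\,dx\wedge dS$, where $dS$ is the area form of $\Sigma$. Since the two weights give the same density, $g(x,\cdot)$ has zero mean. So $\Delta_\Sigma u=g$ has a unique solution of zero mean.

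Locally, $g$ extends holomorphically to complex $x=x'+ix''$, and so does $u$. Hence $(\partial_{x'}^2+\partial_{x''}^2+\Delta_\Sigma)u=g$. By analytic elliptic regularity, $u$ is jointly analytic. The form $\beta=*\,d_\Sigma u$ proves the claim.

We now apply Cartan's Theorem B [14], in the following form: if two open sets cover the torus, every analytic function on their intersection is a difference of analytic functions on the two sets. Applied to each component of $\beta$, it gives $\beta=\beta_1-\beta_2$ with $\beta_j$ analytic on $X_j$. The functions $w_j-L\beta_j$ agree on the overlap, so they define one analytic function $\tilde w$ on $\mathbb T^3$.

*Step 5: positivity.* The form $\xi=\chi\beta_1+(1-\chi)\beta_2$ is smooth on the whole torus, and $\tilde w=w_0-L\xi$. Approximate $\xi$ in $C^1$ by a form $\xi'$ with trigonometric polynomial coefficients. Then

$$w=\tilde w+L\xi'=w_0+L(\xi'-\xi).$$

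The first expression shows that $w$ is analytic. The second shows that $\rho[w]=\rho$, and that $w>0$ when $\xi'$ is close enough to $\xi$. This proves the Lemma.

*The target density.* Fix $0<\kappa\le\pi/2$ with $2\kappa<\varepsilon$. Let $R$ be the convolution of the indicator function of $[-\pi,\pi]$ with the distribution of $\kappa\cos\theta$. Then $\sum_kR(x+2\pi k)=1$. Explicitly, $R=1$ for $|x|\le\pi-\kappa$, $R=0$ for $|x|\ge\pi+\kappa$, and in between

$$R(x)=\frac2\pi\arcsin\sqrt{\frac{\pi+\kappa-|x|}{2\kappa}}=1-\frac2\pi\arcsin\sqrt{\frac{|x|-\pi+\kappa}{2\kappa}}. \tag{11}$$

Choose an odd analytic $G$ with $G'>0$, $G(1)=\pi-\kappa$ and $G(3)=\pi+\kappa$. For $\kappa=\pi/2$ take $G=\pi x/2$, and otherwise take a suitable $a_1\arctan(a_2x)$.

Since $\arcsin\sqrt s$ is $\sqrt s$ times a positive analytic function near $s=0$, the density

$$\rho(x)=\sigma(G(x))\,R(G(x))\,G'(x)$$

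is admissible. Take $w$ from the Lemma and $\Phi$ from (9). Then

$$\eta=G\circ f\circ\Phi^{-1}$$

is analytic, has range $2\pi+2\kappa$, and has density $\sigma R$. Folding modulo $2\pi$ gives (6). For constant $\sigma$, the Fourier transform of $\sigma R$ is (7). Using $w_0$ in place of $w$ gives the $C^\infty$ waveform. ∎

### D. Proof of Theorem 2

*(i)* A function of one angle is also a function on $\mathbb T^2$, so take $d=2$. Suppose $\sum|c_n|<\infty$. Then $\eta$ modulo $2\pi$ has a bounded density, and therefore so does $\eta$. For some $M$,

$$\text{area}\{|\eta-s|\le\epsilon\}\le2M\epsilon\qquad\text{for all }s,\epsilon. \tag{12}$$

In particular, $\eta$ is not constant.

The field $(\partial_2\eta,-\partial_1\eta)$ is Lipschitz, so its flow is unique and no moving orbit reaches a critical point. Consider a simple orbit arc on the level $s$, traversed in time $T=\int d\ell/|\nabla\eta|$. A thin neighborhood of it contributes $2T\epsilon+o(\epsilon)$ to (12), so $T\le M$. Hence every noncritical point lies on a closed orbit of period at most $M$.

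Each closed orbit has a collar filled with closed orbits, labeled by the value of $\eta$. Extend one such family $\Lambda_s$ to a maximal interval $s_-<s<s_+$, which is bounded.

Any accumulation point of $\Lambda_s$ as $s\to s_\pm$ is critical. Otherwise the collar of its orbit would extend the family. Therefore

$$\text{length}(\Lambda_s)\le M\max_{\Lambda_s}|\nabla\eta|\to0\qquad(s\to s_\pm).$$

The curves are thus contractible, and they lift to a continuous family of disjoint simple closed curves in the plane. By continuity, $\nabla\eta$ points outward on all of them or inward on all of them. So the enclosed area is strictly monotone in $s$. It also tends to zero at both ends, which is a contradiction.

*(ii)* Put $\mu=1/(1+\alpha)\in(\tfrac12,1)$ and $\nu=2\mu-1$. Choose an even function $g$ with $g(\theta+\pi)=-g(\theta)$, smooth with $g'<0$ on $(0,\pi)$, and equal to $1-|\theta|^{1+\alpha}$ near $0$. Its density is smooth and positive on $(-1,1)$, and is proportional to $(1-|v|)^{\mu-1}$ near the ends.

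The density $\rho_0$ of $f=g(\theta_1)+g(\theta_2)$ is the convolution of two such densities. It is positive on $(-2,2)$ and smooth except at $0,\pm2$. Near $\pm2$ it equals $C(2-|x|)^\nu$ with a constant $C>0$.

Near $0$ it is a smooth function plus a positive multiple of $\mathcal K(x)+\mathcal K(-x)$, where

$$\mathcal K(x)=\int_0^\infty\big[v^{\mu-1}(v+x)_+^{\mu-1}-v^{2\mu-2}\big]dv .$$

This integral converges and is homogeneous of degree $\nu$. Its integrand is negative for $x=1$. The shift $v\to v+1$ shows that $\mathcal K(-1)=\mathcal K(1)$. Hence $\rho_0=A(x)-B|x|^\nu$ near $0$, with $A$ smooth and positive and $B>0$ constant.

Choose a smooth $\rho$ on $(0,2)$, with values in $(0,\frac12)$, such that

$$\rho(x)=\frac12-\frac{Bx^\nu}{2A(x)}\ \text{ near }0,\qquad\rho(x)=\frac{B(2-x)^\nu}{2A(x-2)}\ \text{ near }2.$$

On $(-2,0)$ set $\rho(x)=\frac12-\rho(x+2)$. Then $\rho$ is a probability density that is uniform modulo $2$.

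The ratio $h=\rho/\rho_0$ equals $1/(2A)$ near $0$ and $B/\big(2CA(x\mp2)\big)$ near $\pm2$. So $h$ is smooth and positive on $[-2,2]$, and $w=h(f)$ is a positive $C^{1,\alpha}$ weight. By Appendix B, $\eta=\pi f\circ\Phi^{-1}$ is an exact $C^{1,\alpha}$ phase. ∎

### E. Proof of Theorem 3

We continue the density of $\eta$ to complex values and show that it cannot add up to a trigonometric polynomial. Analytic continuation of torus integrals of Laurent polynomials was used for a different vanishing problem in [15].

Choose a basis of the additive group generated by the frequencies. Then $\eta(\theta)=P(e^{i\theta_1},\dots,e^{i\theta_d})$ for a Laurent polynomial $P$, which we may assume nonconstant. On $(\mathbb C^*)^d$ put

$$\Omega=(2\pi i)^{-d}\,\frac{d\zeta_1}{\zeta_1}\wedge\dots\wedge\frac{d\zeta_d}{\zeta_d}.$$

We use four known facts.

- **(a)** Outside a finite set $\mathcal B\subset\mathbb C$, the map $P$ is a locally trivial fibration with nonsingular fibers [16].
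- **(b)** The integral of $\Omega/dP$ over a compact $(d-1)$-cycle, transported continuously with the fiber $P=x$, is holomorphic in $x$ [17].
- **(c)** A semialgebraic family of smooth semialgebraic manifolds is trivialized by a smooth semialgebraic diffeomorphism over each piece of a finite partition of the base [18].
- **(d)** Semialgebraic functions of one variable grow at most polynomially. The fibers of a semialgebraic map have a uniformly bounded number of components [19].

For real $x\notin\mathcal B$, the density of $\eta$ is $\rho(x)=\int\Omega/dP$, taken over the real level set $\eta=x$. Choose a real $x_0$ that is not congruent modulo $2\pi$ to the real part of any point of $\mathcal B$. Only finitely many of the points $x_k=x_0+2\pi k$ lie in the range of $\eta$. By (a) and (b), $\rho$ continues from each of them to a holomorphic function $\rho_k$ along the ray $x_k+iy$, $y\ge0$. We claim that

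$$\int_0^Y\rho_k(x_k+iy)\,dy=O(\log^dY)\qquad(Y\to\infty). \tag{13}$$

By (c), the fibers $P=x_k+iy$ are trivialized for all $y\ge y_1$, for some $y_1$. Represent the cycle at $y_1$ by finitely many smooth semialgebraic simplices. To obtain them, approximate the cycle by affine simplices in a tubular neighborhood and project to the fiber.

Transporting these simplices gives finitely many smooth semialgebraic maps $\Psi:Q\times[y_1,\infty)\to(\mathbb C^*)^d$, where $Q$ is the closed $(d-1)$-simplex. We have $\Omega=dP\wedge(\Omega/dP)$ and $\Psi^*dP=i\,dy$. So the part $y\ge y_1$ of (13) is bounded by a sum of integrals of $|\Psi^*\Omega|$ over $Q\times[y_1,Y]$.

By (d), there is an $N$ such that $Y^{-N}\le|\zeta_j|\le Y^N$ on the image of this set for large $Y$. Substituting $d\zeta_j/\zeta_j=d\log|\zeta_j|+i\,d\arg\zeta_j$ splits $\Psi^*\Omega$ into $2^d$ Jacobians. Each belongs to a map into a product of $d$ factors, which are circles or intervals of length $2N\log Y$.

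In the variables $|\zeta_j|$ and $\zeta_j/|\zeta_j|$ these maps are semialgebraic. Points with nonzero Jacobian are isolated in their fibers, so by (d) each fiber contains a bounded number of them. The area formula bounds each integral by a constant times the volume of the target. This proves (13).

Now suppose that only finitely many $c_n$ are nonzero. The density of $\eta$ modulo $2\pi$ is then the entire function $\sigma(x)=\frac1{2\pi}\sum c_ne^{-inx}$. Near $x_0$ it equals $\sum_k\rho(x+2\pi k)$. By analytic continuation and (13),

$$2\pi\int_0^Y\sigma(x_0+iy)\,dy=Y+\sum_{n\neq0}c_ne^{-inx_0}\,\frac{e^{nY}-1}{n}=O(\log^dY).$$

The middle expression grows exponentially if some $c_n$ with $n>0$ is nonzero, and equals $Y$ otherwise. Both cases give a contradiction. ∎
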